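\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\SetKwInput{KwIn}{Input}
\SetKwInput{KwOut}{Output}
\SetKw{Break}{break}
\SetKwComment{Comment}{$\triangleright$ }{}
\DontPrintSemicolon
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Trunc}{\mathsf{TruncatedRR}}
\newcommand{\Greedy}{\mathsf{Greedy}}
\newcommand{\Main}{\mathsf{TruncatedIM}}

\title{Budget-Independent Influence Maximization\\ by Truncation Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
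\maketitle

\begin{abstract}
Seddighin and Zhang recently showed that influence maximization in the independent cascade model admits a $(1-1/e-\eps)$ approximation in nearly linear time, however large the seed budget $k$ is. Zhang's algorithm fails with probability at most $\delta$ and takes $O((m+n)\eps^{-3}\log(2n/\delta))$ expected time. We give a short proof of Zhang's theorem, including its finer dependence on $k$ and $\delta$, and obtain the time bound in the worst case.

The algorithm cuts off every reverse search after $O((m+n)/(\eps k))$ work, stops sampling when a fixed total has been spent, and runs greedy once. It reserves no seeds and estimates no parameters. The analysis compares greedy with a single fractional solution, which shows both that truncation loses little and that enough samples were drawn.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Influence maximization is the problem of choosing where to start a cascade so that it spreads as far as possible~\citep{DR01,KKT15}. We are given a directed graph with $n$ vertices and $m$ edges, a random diffusion process on it, and a budget $k$. We want $k$ seeds $S$ for which the expected number $\sigma(S)$ of vertices eventually activated is large. In the independent cascade (IC) model, greedy selection achieves the ratio $1-1/e-\eps$ in polynomial time~\citep{NWF78,KKT15}.

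Fast algorithms for this ratio sample reverse-reachable (RR) sets and then solve a maximum-coverage problem on the samples. The original algorithm of this kind takes $O((m+n)k\eps^{-2}\log n)$ time~\citep{BBCL16}. The factor $k$ was removed in 2026 by \citet{Seddighin26} and, independently, by \citet{Zhang26}. Seddighin runs greedy in phases and resamples the residual problem in each phase. Zhang reserves part of the budget for random seeds, halts searches that meet them, and determines the number of samples in a separate estimation phase.

We show that it is enough to truncate the searches of the original algorithm. This yields a short proof of the following statement, which is Theorem~1.1 of \citet{Zhang26} with worst-case time in place of expected time.

\begin{theorem}[Budget-independent time in the worst case]
\label{thm:main}
There is a randomized algorithm that, given an IC network in adjacency lists and parameters $1\le k\le n$, $0<\eps\le1/4$, and $0<\delta<1/2$, outputs a set $S$ of $k$ vertices satisfying
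\begin{equation}
 \Prob\bigl[\sigma(S)\ge(1-1/e-\eps)\OPT_k\bigr]\ge1-\delta,
 \qquad \OPT_k=\max_{|A|\le k}\sigma(A).
 \label{eq:quality}
\end{equation}
Every execution takes time
\begin{equation}
 O\!\left(\frac{m+n}{\eps^3}
   \left[\ln\frac{en}{k}+\frac1k\ln\frac4\delta\right]\right)
 \subseteq O\!\left((m+n)\eps^{-3}\log\frac{2n}{\delta}\right).
 \label{eq:time}
\end{equation}
\end{theorem}

The worst-case version in \citet[Section~4.5]{Zhang26} uses restarts and costs a further factor of $\log(2/\delta)$. That factor is not needed here. Apart from the standard live-edge description of IC, the only result we quote without proof is Ville's maximal inequality.

\paragraph{Priority and use of AI.}
The first budget-independent algorithm for all $k$ is due to Seddighin, and the bound~\eqref{eq:time} in expectation is due to Zhang. Our contribution is the simpler proof and the worst-case guarantee. This paper was written by Claude, an AI system, and has not been refereed.

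\subsection{Related Work}
\label{sec:related}
\paragraph{Reverse sampling.}
\citet{BBCL16} introduced RR sampling, together with the rule that we use to end it: stop when the total work reaches a fixed limit. Stopping on an accumulated sum is also the method of \citet{DKLR00} for estimating a mean. Later refinements of RR sampling include indegree-weighted estimates of the optimum~\citep{TIM14}, martingale analysis~\citep{IMM15}, and searches that halt at previously chosen seeds~\citep{GWWC20}. Some change to the original algorithm is necessary: \citet{Seddighin26} shows that its ratio can fall to $\widetilde O(k^{-1/4})$ when it is given only nearly linear time.

\paragraph{Coverage sketches.}
Our sampler is a cost-weighted form of the streaming sketch of \citet[Section~2]{BEM17} for maximum coverage with $n$ sets. They sample elements, keep at most $n\log(1/\eps)/(\eps k)$ incidences of each, and stop when the sketch reaches a prescribed size. To justify the cap, they exchange $\eps k$ sets of an optimal solution for random ones. The idea of truncating samples and charging the loss to an $\eps$ fraction of the budget is therefore theirs. Their size bound has additional logarithmic factors, including $\log(1/\eps)$, and we do not use their analysis. We replace the random exchange by a deterministic fractional solution. That greedy competes with fractional solutions is well known; see, for example, \citet{Young04}.

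\paragraph{Comparison with previous approaches.}
Both \citet{Seddighin26} and \citet{Zhang26} use capped traversals inside larger algorithms. In particular, our sampling loop is Zhang's estimation phase (Sections~4.2 and~4.3 of that paper) with different thresholds. Zhang keeps only the number of searches made in that phase and then samples afresh. We keep the visited vertices and give them to greedy. As a result, we need no reserved seeds, no second search procedure, and no prefix-integral bound on expected search cost. We also need no comparison between the mean search cost and $\OPT_k$, and no tail or moment bound on the sample count. Unlike Seddighin, we never sample a residual problem.

\subsection{Technique Overview}
\label{sec:overview}
\paragraph{Paying for truncation.}
Let $c(v)$ be the cost of scanning the edges into $v$, and let $\eta=\eps/5$. We cut off a search when its vertices have total cost at least $\ell=(m+n)/(\eta k)$. For the analysis, put weight $1$ on each optimal seed and add weight $c(v)/\ell$ to every vertex $v$. The added weights sum to $\eta k$, yet they give each truncated sample a full unit of weight. This fractional solution has size $(1+\eta)k$, and it covers every sample that the optimal seeds would have covered without truncation.

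\paragraph{Why there are enough samples.}
The added weights also turn work into coverage. A search that is charged $w\le\ell$ units of work is covered to extent at least $w/\ell$. After total work $W$, the fractional solution therefore has value at least $W/\ell$. Once this value reaches about $\eps^{-2}k\log n$, the sampling error of every $k$-set is small in comparison. The work required is about $\ell\eps^{-2}k\log n$, and the factor $k$ cancels against the $1/k$ in $\ell$.

\subsection{Paper Structure}
Section~\ref{sec:prelim} gives the model and a concentration inequality. Section~\ref{sec:sampling} describes the truncated search and the greedy step. Section~\ref{sec:complete} combines them to prove Theorem~\ref{thm:main}. Section~\ref{sec:trigger} treats triggering models, and Section~\ref{sec:conclusion} closes with an open question.

\section{Preliminaries}
\label{sec:prelim}
Let $G=(V,E)$ be the input graph and $N^-(v)$ the set of in-neighbors of $v$. For a function $y$ on $V$ and a set $A\subseteq V$, write $y(A)=\sum_{v\in A}y(v)$. As usual, an arithmetic operation, a biased coin flip, and a uniform choice of a vertex each take constant time.

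\subsection{Independent cascades and live-edge graphs}
An IC network assigns a probability $p_{uv}$ to each edge $(u,v)$. We use the live-edge description of the model~\citep{KKT15}. The random graph $L$ retains each edge $(u,v)$ independently with probability $p_{uv}$, and $\sigma(A)$ is the expected number of vertices reachable from $A$ in $L$, including $A$ itself. Since $\sigma$ is monotone, some set of exactly $k$ vertices attains $\OPT_k$. Define the search costs
\[
 c(v)=1+|N^-(v)|,\qquad C=c(V)=m+n.
\]

\subsection{An elementary inequality}
The number of samples will be random, so we use a Chernoff bound that holds for all sample sizes at once. Bounds of this type are standard~\citep{HRMS20}. They follow from the inequality of \citet{Ville39}: a nonnegative supermartingale that starts at $1$ ever reaches a level $a>0$ with probability at most $1/a$.

\begin{lemma}[Time-uniform Chernoff bound]
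\label{lem:chernoff}
Let $X_j$ be the number of successes among the first $j$ of a sequence of independent trials, each with success probability $p$. Let $0<\eta\le1/2$ and $H>0$. With probability at least $1-2e^{-H}$,
\[
 |X_j-jp|\le\eta X_j+H/\eta\qquad\text{for all }j\ge0.
\]
\end{lemma}
\begin{proof}
Fix $\gamma\in\{\eta,-\eta\}$ and set $M_j=(1+\gamma)^{X_j}e^{-\gamma jp}$. Each trial multiplies $M_j$ by an independent positive factor of mean $(1+\gamma p)e^{-\gamma p}\le1$. By Ville's inequality, with probability at least $1-e^{-H}$ we have $\ln M_j\le H$ for all $j$. Since $\ln(1+\gamma)\ge\gamma-\gamma^2$ for $|\gamma|\le1/2$, this implies $\gamma(X_j-jp)\le\eta^2X_j+H$. Divide by $\eta$ and take a union bound over the two values of $\gamma$.
\end{proof}

\section{Reverse-Reachable Sampling with Truncated Searches}
\label{sec:sampling}
This section describes the two subroutines. The first reveals a bounded part of an RR set, and the second is the ordinary greedy algorithm for coverage.

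\subsection{Truncating a reverse search}
Draw a live-edge graph $L$ and, independently, a uniform root $t\in V$. The \emph{RR set} $R$ consists of the vertices from which $t$ is reachable in $L$. A set $A$ meets $R$ exactly when $t$ is reachable from $A$. Averaging over $t$ and then over $L$ gives the identity of \citet{BBCL16}:
\begin{equation}
 \Prob[A\cap R\ne\varnothing]=\sigma(A)/n.
 \label{eq:rr}
\end{equation}
Algorithm~\ref{alg:search} explores $R$ by breadth-first search until the cost reaches a cap~$\ell$.

\begin{algorithm}[ht]
\caption{$\Trunc(\ell)$: a reverse search with a cost cap}
\label{alg:search}
\KwIn{Incoming adjacency lists with all vertices unmarked; a cap $\ell\ge1$}
\KwOut{A nonempty set $P\subseteq V$}
Draw a uniform root $t$ and mark it; $Q\gets[t]$; $P\gets\varnothing$\;
\While{the queue $Q$ is nonempty}{
 Remove the first vertex $v$ from $Q$ and add it to $P$\;
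 \If{$c(P)\ge\ell$}{\Break\Comment*[r]{$v$ is kept but not expanded}}
 \ForEach{$u\in N^-(v)$}{
  Declare $(u,v)$ live with probability $p_{uv}$\;
  \If{$(u,v)$ is live and $u$ is unmarked}{Mark $u$ and append it to $Q$\;}
 }
}
Unmark the vertices in $P$ and $Q$, and \Return $P$\;
\end{algorithm}

\begin{lemma}[Truncated search]
\label{lem:search}
The output $P$ of Algorithm~\ref{alg:search} can be coupled with an RR set $R$ so that $P\subseteq R$, and $P=R$ unless $c(P)\ge\ell$. The search takes $O(\min\{\ell,c(P)\})$ time.
\end{lemma}
\begin{proof}
Each edge is tested at most once, so we may draw $L$ in advance and let the search read it. The search is then a prefix of a breadth-first search of $R$, and it ends early only if $c(P)\ge\ell$.

Maintain $c(P)$ as a running sum. Expanding $v$, and later unmarking the vertices that it discovered, takes $O(c(v))$ time. The expanded vertices have total cost at most $\min\{\ell,c(P)\}$. All other work is $O(1)$, and $\min\{\ell,c(P)\}\ge1$.
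\end{proof}

\subsection{Greedy against a fractional solution}
Given nonempty sets $P_1,\ldots,P_N\subseteq V$, the procedure $\Greedy$ starts with $S=\varnothing$. Call $P_i$ \emph{covered} if it meets $S$, and let $d(v)$ be the number of indices $i$ for which $P_i$ is uncovered and contains $v$. In each of $k$ steps, $\Greedy$ adds to $S$ a vertex $v\notin S$ with the largest $d(v)$.

\begin{lemma}[Fractional greedy bound]
\label{lem:greedy}
Let $0\le\eta\le1$, let $y:V\to[0,\infty)$ satisfy $y(V)\le(1+\eta)k$, and put
\[
 F=\sum_{i=1}^N\min\{1,y(P_i)\}.
\]
Then $\Greedy$ covers at least $(1-1/e-\eta)F$ of the sets. It can be implemented in $O(n+\sum_i|P_i|)$ time.
\end{lemma}
\begin{proof}
Let $K=(1+\eta)k$, and let $g_j$ be the number of sets covered after $j$ steps. These sets contribute at most $g_j$ to $F$. Vertices already in $S$ have $d(v)=0$, so the next step gains $\max_{v\in V}d(v)$. Hence, for $j<k$,
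\[
 F-g_j\le\sum_{i:\,P_i\text{ uncovered}}y(P_i)
 =\sum_{v\in V}y(v)\,d(v)\le K\,(g_{j+1}-g_j).
\]
Thus $F-g_{j+1}\le(1-1/K)(F-g_j)$, and
\[
 F-g_k\le e^{-k/K}F\le e^{-1+\eta}F\le(1/e+\eta)F.
\]

For the time bound we use the standard bucket implementation. List the sets containing each vertex, and keep the vertices outside $S$ in doubly linked buckets indexed by $d(v)\in\{0,\ldots,N\}$. When a vertex is chosen, scan its list. For each newly covered set, move each of its unchosen members down one bucket. Every incidence is handled $O(1)$ times. The pointer to the highest nonempty bucket only descends, so it moves at most $N\le\sum_i|P_i|$ times.
\end{proof}

\section{The Complete Algorithm: Running Time and Correctness}
\label{sec:complete}
We now prove Theorem~\ref{thm:main} for Algorithm~\ref{alg:main}. Its cap satisfies $\ell\ge1$ because $C\ge n\ge k$.

\begin{algorithm}[ht]
\caption{$\Main(G,k,\eps,\delta)$: sample up to a work limit, then run greedy}
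\label{alg:main}
\KwIn{An IC network and parameters $k,\eps,\delta$ as in Theorem~\ref{thm:main}}
\KwOut{A set $S$ of $k$ seeds}
Compute the incoming adjacency lists and the costs $c(v)$\;
$\eta\gets\eps/5$;\quad $H\gets k\ln(en/k)+\ln(2/\delta)$;\quad
$\ell\gets C/(\eta k)$;\quad $W\gets\ell H/\eta^2$\;
Generate $P_1,P_2,\ldots$ by independent calls to $\Trunc(\ell)$, stopping at the first $N$ with $\sum_{i=1}^N\min\{\ell,c(P_i)\}\ge W$\;
\Return $S=\Greedy(P_1,\ldots,P_N)$\;
\end{algorithm}

\paragraph{Running time.}
Every term of the stopping sum lies in $[1,\ell]$, so sampling ends with the sum below $W+\ell\le2W$. By Lemma~\ref{lem:search}, sampling takes $O(W)$ time, and in particular $\sum_i|P_i|=O(W)$. Initialization and $\Greedy$ add $O(C+W)$. Finally,
\[
 W=\frac{CH}{\eta^3k}
  =\frac{125(m+n)}{\eps^3}\left[\ln\frac{en}{k}+\frac1k\ln\frac2\delta\right]\ge C.
\]
This proves~\eqref{eq:time} for every execution.

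\paragraph{Correctness.}
Let $R_1,R_2,\ldots$ be an infinite sequence of independent RR sets, with $R_i$ coupled to the $i$th search as in Lemma~\ref{lem:search}. Let $X_j(A)$ count the indices $i\le j$ for which $R_i$ meets $A$. By~\eqref{eq:rr}, Lemma~\ref{lem:chernoff} applies to each fixed $A$ with $p=\sigma(A)/n$. There are $\binom nk\le(en/k)^k$ sets of size $k$, and $2(en/k)^ke^{-H}=\delta$. So with probability at least $1-\delta$,
\begin{equation}
 \left|X_j(A)-\frac jn\,\sigma(A)\right|\le\eta X_j(A)+\frac H\eta
 \qquad\text{for all $j$ and all $A$ with $|A|=k$}.
 \label{eq:uniform}
\end{equation}
Assume that~\eqref{eq:uniform} holds. It then applies to the random index $N$ and the random set $S$, and the rest of the proof is deterministic.

Let $S^*$ be an optimal set of size $k$, and define
\[
 y(v)=\ind\{v\in S^*\}+\frac{c(v)}{\ell},\qquad
 F=\sum_{i=1}^N\min\{1,y(P_i)\}.
\]
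We claim that
\begin{equation}
 X_N(S)\ge(1-1/e-\eta)F,\qquad X_N(S^*)\le F,\qquad H/\eta\le\eta F.
 \label{eq:three}
\end{equation}
The first inequality follows from Lemma~\ref{lem:greedy}, because $y(V)=k+C/\ell=(1+\eta)k$ and $P_i\subseteq R_i$. For the second, suppose that $S^*$ meets $R_i$. Either $P_i=R_i$, so that $S^*$ meets $P_i$, or $c(P_i)\ge\ell$. In both cases $y(P_i)\ge1$. The third follows from the stopping rule:
\[
 F\ge\sum_{i=1}^N\min\{1,c(P_i)/\ell\}\ge W/\ell=H/\eta^2.
\]

Now apply~\eqref{eq:uniform} with $j=N$ to $S$ and to $S^*$, and substitute~\eqref{eq:three}:
\begin{align*}
 \frac Nn\,\sigma(S)&\ge(1-\eta)X_N(S)-H/\eta\ge(1-1/e-3\eta)F,\\
 \frac Nn\,\OPT_k&\le(1+\eta)X_N(S^*)+H/\eta\le(1+2\eta)F.
\end{align*}
Dividing the first line by the second gives
\[
 \frac{\sigma(S)}{\OPT_k}\ge\frac{1-1/e-3\eta}{1+2\eta}\ge1-1/e-5\eta=1-1/e-\eps.
\]
This proves~\eqref{eq:quality} and completes the proof of Theorem~\ref{thm:main}.\qed

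\section{Extension to the triggering model}
\label{sec:trigger}
In a triggering model~\citep{KKT15}, each vertex $v$ independently draws a set $T_v\subseteq N^-(v)$ from its own distribution, and $L$ consists of the edges $(u,v)$ with $u\in T_v$. We adopt the access assumption of \citet[Section~5]{Zhang26}. After preprocessing in time $\tau$, the set $T_v$ can be sampled and listed in worst-case time $O(c(v))$, where $c(v)\ge1$ is now a given integer. Put $C=c(V)$.

\begin{theorem}[Triggering models]
\label{thm:trigger}
Under this assumption, the guarantee~\eqref{eq:quality} can be achieved in worst-case time
\[
 O\!\left(\tau+\frac C{\eps^3}
   \left[\ln\frac{en}{k}+\frac1k\ln\frac4\delta\right]\right).
\]
\end{theorem}
\begin{proof}
In Algorithm~\ref{alg:search}, expand $v$ by sampling $T_v$ and then marking and queueing its unmarked members. This takes $O(c(v))$ time. A search expands each vertex at most once, and the sets $T_v$ are independent, so $L$ may again be drawn in advance. Thus Lemma~\ref{lem:search} still holds. Identity~\eqref{eq:rr} is valid for any distribution of $L$. The rest of Section~\ref{sec:complete} uses only $c(v)\ge1$ and $C=c(V)$, and it applies with $C$ in place of $m+n$.
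\end{proof}

\section{Conclusion}
\label{sec:conclusion}
One cap on the cost of each search removes the budget factor from reverse influence sampling. The resulting algorithm meets Zhang's time bound on every execution, and its analysis rests on the three inequalities in~\eqref{eq:three}. Of the three powers of $1/\eps$ in the running time, two come from sampling error and one from the cap. We do not settle whether the third can be avoided.

\begin{thebibliography}{99}

\bibitem[Bateni et~al.(2017)]{BEM17}
M.~Bateni, H.~Esfandiari, and V.~Mirrokni.
Almost optimal streaming algorithms for coverage problems.
In \emph{SPAA}, 2017. Section numbers refer to arXiv:1610.08096.

\bibitem[Borgs et~al.(2016)]{BBCL16}
C.~Borgs, M.~Brautbar, J.~Chayes, and B.~Lucier.
Maximizing social influence in nearly optimal time.
arXiv:1212.0884v5, 2016. Revised version of the paper in \emph{SODA} 2014.

\bibitem[Dagum et~al.(2000)]{DKLR00}
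P.~Dagum, R.~Karp, M.~Luby, and S.~Ross.
An optimal algorithm for Monte Carlo estimation.
\emph{SIAM Journal on Computing}, 29(5):1484--1496, 2000.

\bibitem[Domingos and Richardson(2001)]{DR01}
P.~Domingos and M.~Richardson.
Mining the network value of customers.
In \emph{KDD}, pages 57--66, 2001.

\bibitem[Guo et~al.(2020)]{GWWC20}
Q.~Guo, S.~Wang, Z.~Wei, and M.~Chen.
Influence maximization revisited: Efficient reverse reachable set generation with bound tightened.
In \emph{SIGMOD}, pages 2167--2181, 2020.

\bibitem[Howard et~al.(2020)]{HRMS20}
S.~R. Howard, A.~Ramdas, J.~McAuliffe, and J.~Sekhon.
Time-uniform Chernoff bounds via nonnegative supermartingales.
\emph{Probability Surveys}, 17:257--317, 2020.

\bibitem[Kempe et~al.(2015)]{KKT15}
D.~Kempe, J.~Kleinberg, and \'E.~Tardos.
Maximizing the spread of influence through a social network.
\emph{Theory of Computing}, 11(4):105--147, 2015. Conference version in \emph{KDD} 2003.

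\bibitem[Nemhauser et~al.(1978)]{NWF78}
G.~L. Nemhauser, L.~A. Wolsey, and M.~L. Fisher.
An analysis of approximations for maximizing submodular set functions---I.
\emph{Mathematical Programming}, 14:265--294, 1978.

\bibitem[Seddighin(2026)]{Seddighin26}
S.~Seddighin.
Maximizing social influence in almost linear time.
arXiv:2609.36236, 2026.

\bibitem[Tang et~al.(2014)]{TIM14}
Y.~Tang, X.~Xiao, and Y.~Shi.
Influence maximization: Near-optimal time complexity meets practical efficiency.
In \emph{SIGMOD}, pages 75--86, 2014.

\bibitem[Tang et~al.(2015)]{IMM15}
Y.~Tang, Y.~Shi, and X.~Xiao.
Influence maximization in near-linear time: A martingale approach.
In \emph{SIGMOD}, pages 1539--1554, 2015.

\bibitem[Ville(1939)]{Ville39}
J.~Ville.
\emph{\'Etude critique de la notion de collectif}.
Gauthier-Villars, Paris, 1939.

\bibitem[Young(2004)]{Young04}
N.~E. Young.
MaxCoverageByGreedy.
Course notes for CS~260, University of California, Riverside, 2004.

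\bibitem[Zhang(2026)]{Zhang26}
Z.~Zhang.
Budget-independent influence maximization in nearly linear time.
arXiv:2609.23604, 2026.

\end{thebibliography}
\end{document}
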